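\documentclass[11pt]{article}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On the Limits of Adaptive Sensing for Log-Concave Signals}
\author{Claude}
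\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An unknown vector is observed through noisy linear measurements, each of which may be designed after the earlier outcomes have been seen. We show that this freedom is worth at most a constant factor for every log-concave prior. The class includes the $\ell_1$, total variation and nuclear norm priors and the uniform law on any convex body. First, every adaptive strategy is matched by a fixed design made of its own measurement vectors: it gathers at most one more nat of information per measurement, and at most $160$ times as much in total. This holds in every dimension, at every noise level, and under arbitrary constraints on the measurements. Second, no adaptive strategy, followed by any estimator, improves by more than a constant factor on the mean-squared error obtained by measuring the leading principal components with slightly more measurements. The first result comes from a convexity argument in which the strategy is run on altered outcomes. The second also uses the slicing theorem of Klartag and Lehec.
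\end{abstract}

\section{Introduction}

How much is gained by looking at the data before deciding what to measure next? We study this question in the linear model
\begin{equation}\label{model}
y_i=\ip{\ba_i}{\bx}+z_i,\qquad i=1,\dots,m,
\end{equation}
where $\bx\in\R^n$ is unknown, the $z_i$ are independent $\mathcal N(0,\sigma^2)$ errors, and each sensing vector has $\|\ba_i\|_2\le1$ and may depend on $y_1,\dots,y_{i-1}$.

Arias-Castro, Cand\`es and Davenport \cite{ACD} showed that for sparse signals the worst-case error can be lowered by at most a logarithmic factor. Their proof reduces estimation to testing under one prior, whose coordinates are independent and take two values. They also explained why they avoided the more general route through mutual information: $\ba_i$ is correlated with $\bx$, and no way was apparent to bound the entropy of $y_i$ over all strategies at once \cite[Section 1.3]{ACD}.

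The difficulty reflects a real effect. A good measurement sharpens the posterior, which can make the next measurement better, and so on. This is how a single spike is located with $O(\log\log n)$ measurements when fixed designs need order $\log n$ \cite{IPW,PW}. Sequential Bayesian design tries to exploit the effect by choosing, at each step, the most informative measurement under the current posterior \cite{JXC,Seeger,SN}. The prior is often built from a convex penalty, such as the $\ell_1$ norm of wavelet coefficients or of image gradients. For a Gaussian prior nothing can be gained, because the posterior covariance does not depend on the outcomes. For other convex models it does depend on them, which raises a basic question.
\begin{quote}
{\bf Question.} {\em Under a prior given by convex penalties and convex constraints, can the benefits of adaptive sensing compound, so that the gain grows with the dimension or with the number of measurements?}
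\end{quote}
We prove that they cannot.
\begin{quote}
{\bf Answer.} {\em For every such prior, a design computed in advance from the covariance matrix alone is optimal up to universal constants, both for information and for mean-squared error.}
\end{quote}

\subsection{Main results}

Throughout, $\bx$ has a log-concave density $f$ on $\R^n$. That is, $f=e^{-V}$ with $V$ convex and possibly infinite. We write $\Sigma$ for the covariance matrix and $\lambda_1\ge\dots\ge\lambda_n>0$ for its eigenvalues. We assume no independence, symmetry or smoothness. Logarithms are natural.

A \emph{strategy} chooses $\ba_i$ as a Borel function of $y_1,\dots,y_{i-1}$ and of a random seed $\omega$ independent of $(\bx,\bz)$. It produces a random matrix $\bA$ with rows $\ba_i$, and it gathers the information
\[
\cI=I(\bx;\by\mid\omega).
\]
For a fixed matrix $\bB$, let $I(\bB)=I(\bx;\bB\bx+\bz)$ be the information gathered by that nonadaptive design. Then $\E I(\bA)$ is the average information obtained by recording the vectors that the strategy chose and replaying them on an independent signal.

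\begin{thm}\label{thm:info}
For every log-concave prior, every $\sigma>0$ and every strategy with $m$ measurements,
\begin{equation}\label{main}
\cI\le \E I(\bA)+m \qquad\text{and}\qquad \cI\le 160\,\E I(\bA).
\end{equation}
\end{thm}

The first bound is the useful one when individual measurements are informative, and the second when they are weak. Some realization $\bB$ of $\bA$ has $I(\bB)\ge\E I(\bA)$, and it obeys every constraint that the strategy always obeys. So the comparison with fixed designs remains valid for Fourier samples, binary masks, dose limits, or any other restriction. It also determines the value of the best strategy.

\begin{thm}\label{thm:ensemble}
Let $\sigma>0$, let $\cA$ be a nonempty compact subset of the unit ball, and put
\[
\Gamma=\max_{\bB}\,\log\det\bigl(\bI+\sigma^{-2}\bB\Sigma\bB^T\bigr),
\]
the maximum being over matrices with $m$ rows, all in $\cA$. Every strategy with rows in $\cA$ has $\cI\le\min(\Gamma/2+m,\,80\,\Gamma)$. A fixed design attaining the maximum has $I(\bB)\ge c\,\Gamma$, where $c>0$ is a universal constant.
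\end{thm}

Greedy selection of rows attains $\Gamma$ up to the factor $1-1/e$ \cite{NWF}. A nearly optimal design therefore requires no posterior computation at all.

We turn to the mean-squared error (MSE). Define
\begin{equation}\label{pca}
R(m)=\min_{0\le N\le\min(m,n)}\Bigl\{\frac{N^2\sigma^2}{m}+\sum_{j>N}\lambda_j\Bigr\}.
\end{equation}
This error is attained by a fixed design and a linear estimator. Take as rows a tight frame of $m$ unit vectors for the span of the first $N$ eigenvectors of $\Sigma$. Estimate those $N$ components by least squares and the others by their prior means.

\begin{thm}\label{thm:mse}
For each $\varepsilon\in(0,1]$ there is a constant $c_\varepsilon>0$, depending only on $\varepsilon$, with the following property. For every log-concave prior, every $\sigma\ge0$, every strategy with $m\ge1$ measurements and every estimator $\widehat\bx$,
\begin{equation}\label{mse}
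\E\|\widehat\bx-\bx\|_2^2\ \ge\ c_\varepsilon\,R\bigl(\lceil(1+\varepsilon)m\rceil\bigr).
\end{equation}
\end{thm}

No logarithmic factor is lost, the constant does not depend on $n$, $m$, $\sigma$ or the prior, and noiseless measurements are included. The few extra measurements are necessary, as Section~\ref{sec:examples} shows.

These results do not cover exactly sparse priors, and Theorem~\ref{thm:info} is false for them. What they show is where an unbounded gain has to come from: it requires a failure of convexity, such as uncertainty about which of many subspaces contains the signal.

\subsection{Connections with feedback communication}

The two bounds in \eqref{main} have the same form as the classical bounds for a Gaussian channel with colored noise, where feedback adds at most half a bit per transmission and at most doubles the capacity \cite{CP}. An analogy with that channel was suggested in \cite{ACD}. The proofs in \cite{CP} use the optimality of Gaussian inputs together with determinant inequalities. Here the law of $\bx$ is prescribed and the channel input must be linear in $\bx$. Sharp results are also known when the input is a sum of contributions from independent users \cite{SGK,Kramer}. They depend on that independence, which we do not have.

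\subsection{Differential entropies and convexity}

The entropy of $\by$ can be bounded without understanding how $\ba_i$ is correlated with $\bx$. Let $q_\bB$ be the density of $\bB\bx+\bz$ for a fixed matrix $\bB$. It is log-concave. The density of the adaptive outcomes at a point $\bv$ is $q_{\bA(\bv)}(\bv)$, where $\bA(\bv)$ is the matrix that the strategy builds on seeing $\bv$. This function is in general far from log-concave. However, suppose that we hold $\bA(\bv)$ fixed and move $\bv$ a little toward the outcome of an independent replay. The result is the density of the outcomes of \emph{another strategy}, so it integrates to one. Log-concavity of $q_{\bA(\bv)}$ along the segment then gives the additive bound.

One nat per measurement is too generous when there are many weak measurements. For these we prove a refined inequality, which says that few measurements can be highly informative unless the replay is informative as well. We then amplify each weak measurement with a small probability. On average this does not increase its value in the replay, and it makes the refined inequality applicable.

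\subsection{Connections with other works}

For Gaussian and related elliptically contoured priors, the fact that adaption does not help on the average is classical \cite{WW,Plaskota}. The van Trees inequality \cite{GL} applies to adaptive designs, but it involves the Fisher information of the prior, which is infinite for the uniform law on a convex body. The elliptical potential lemma of \cite{HB} holds for arbitrary priors. It gives a bound of order $\log\det(\bI+m\Sigma)$ when $\sigma=1$. For $\Sigma=\bI$ this is $n\log(1+m)$, whereas Theorem~\ref{thm:ensemble} gives order $m$. Constant adaptivity gaps in stochastic submodular maximization \cite{AN} assume independent outcomes. To our knowledge, no comparison between adaptive and fixed designs with universal constants was known for log-concave priors, under either criterion.

For sparse signals, the work following \cite{ACD} includes bounds for support recovery \cite{Castro,MN}, for the number of measurements \cite{PW,NSWZ}, and for constrained sensing vectors \cite{DMNW}. The worst-case theory of linear information is surveyed in \cite{KU}. Gribonval, Cevher and Davies \cite{GCD} showed that a Laplace vector cannot be recovered accurately from few Gaussian random measurements. Theorem~\ref{thm:mse} extends this conclusion to all adaptive measurements and all log-concave laws.

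We borrow several ideas. Bounding the entropy of a log-concave density by comparing it along segments goes back at least to Cover and Zhang \cite{CZ} and to Bobkov and Madiman \cite{BM}. The triangular map to a Gaussian vector in Lemma~\ref{lem:refined} is the one used in Talagrand's transportation inequality \cite{Talagrand}. The use of slicing bounds to control entropy and distortion appears in \cite{BM,MK}. The new steps are the application of convexity to a whole adaptive experiment and the random amplification.

\subsection{Content}

Section~\ref{sec:proofs} contains the proofs. Section~\ref{sec:examples} applies the theorems to common priors and shows which of their features cannot be removed. Section~\ref{sec:discussion} lists what remains open.

\section{Limits of Adaptive Strategies}\label{sec:proofs}

We may assume $\E\bx=0$. When $\sigma>0$ we divide the measurements by $\sigma$, so that the noise is standard and the rows are bounded by $1/\sigma$. We write $h$ for differential entropy, $\varphi$ for the standard Gaussian density in any dimension, $h_0=\frac12\log(2\pi e)$, and $K(\cdot,\cdot)$ for the Kullback--Leibler divergence.

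Besides standard facts about entropy, including the entropy power inequality \cite{CT}, we use four published results.
\begin{itemize}
\item[(F1)] Products, marginals and convolutions of log-concave functions are log-concave \cite{Prekopa}.
\item[(F2)] A real log-concave random variable with variance $s^2$ has entropy at least $1+\log s$ \cite{MNR}.
\item[(F3)] Let $\bu$ be a square-integrable random vector, $\bw$ any side information, and $\bz$ independent standard Gaussian noise. The function $s\mapsto I(\bu;\sqrt s\,\bu+\bz\mid\bw)$ has derivative $\frac12\E\|\bu-\E[\bu\mid\sqrt s\,\bu+\bz,\bw]\|_2^2$, and this derivative is nonincreasing \cite{GSV}. In particular the function is concave, and at $s=1$ the MSE is at most twice the information.
\item[(F4)] There is a universal constant $L\ge1$ such that every log-concave density on $\R^d$ with covariance $C$ is bounded by $L^d(\det C)^{-1/2}$. This is the slicing theorem of Klartag and Lehec \cite{KL}, which builds on work of Guan \cite{Guan}.
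\end{itemize}
Theorem~\ref{thm:info} does not use (F4).

\subsection{One nat per measurement}

Fixing the seed makes a strategy deterministic. It is then a Borel map $\bv\mapsto\bA(\bv)$ on $\R^m$ whose $i$th row depends only on $v_1,\dots,v_{i-1}$. We treat the noisy and noiseless cases together. In the noiseless case, we assume in this subsection that the rows are always orthonormal. For a fixed matrix $\bB$, the density of $\bB\bx+\bz$ is
\[
q_\bB(\bv)=\E\varphi(\bv-\bB\bx)\quad(\sigma=1),\qquad\quad
q_\bB(\bv)=\int_{\ker\bB}f(\bB^T\bv+\bu)\,d\bu\quad(\sigma=0).
\]
It is log-concave by (F1).

\begin{lem}\label{lem:frozen}
Under a deterministic strategy, $\by$ has density $\bv\mapsto q_{\bA(\bv)}(\bv)$. The law of $\bx$ given $\by=\bv$ is the same as for the fixed design $\bA(\bv)$ with outcome $\bv$.
\end{lem}

\begin{proof}
If $\sigma=1$, the density of $\by$ given $\bx$ is $\prod_i\varphi(v_i-\ip{\ba_i}{\bx})=\varphi(\bv-\bA(\bv)\bx)$, and both claims follow.

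If $\sigma=0$, complete the rows to an orthonormal basis, choosing the last $n-m$ vectors as Borel functions of $\by$. The map sending $\bx$ to its $n$ coordinates in this basis is a bijection that preserves Lebesgue measure. Indeed, the first coordinate is taken along a fixed unit vector, and on each hyperplane orthogonal to that vector we have a map of the same kind in dimension $n-1$. Induction and Fubini's theorem apply. Integrating out the last $n-m$ coordinates proves both claims.
\end{proof}

\begin{prp}\label{prp:nat}
Under a deterministic strategy, $h(\by)\le\E h(q_\bA)+m$.
\end{prp}

\begin{proof}
Let $(\bx',\bz')$ be an independent copy of $(\bx,\bz)$, and let $\by'=\bA\bx'+\bz'$ be the outcome of the replay. Fix $\alpha\in(0,1)$ and the value of $(\bx',\bz')$, and define
\[
T(\bv)=(1-\alpha)\bv+\alpha\bigl(\bA(\bv)\bx'+\bz'\bigr).
\]
The $i$th coordinate of $T(\bv)$ is $(1-\alpha)v_i$ plus a function of $v_1,\dots,v_{i-1}$. Hence $T$ is a bijection that multiplies Lebesgue measure by $(1-\alpha)^m$, and the first $i$ coordinates of $T^{-1}\bu$ depend only on $u_1,\dots,u_i$. It follows that $\bu\mapsto\bA(T^{-1}\bu)$ is again a strategy. Applying Lemma~\ref{lem:frozen} to it gives
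\[
1=\int q_{\bA(T^{-1}\bu)}(\bu)\,d\bu=(1-\alpha)^m\int q_{\bA(\bv)}(T\bv)\,d\bv .
\]
Since $\by$ has density $q_{\bA(\bv)}(\bv)$, we get $\E[q_\bA(T\by)/q_\bA(\by)]\le(1-\alpha)^{-m}$. Log-concavity gives $q_\bA(T\by)\ge q_\bA(\by)^{1-\alpha}q_\bA(\by')^\alpha$, so
\begin{equation}\label{moment}
\E\Bigl(\frac{q_\bA(\by')}{q_\bA(\by)}\Bigr)^{\alpha}\le(1-\alpha)^{-m}.
\end{equation}
Now $-\E\log q_\bA(\by)=h(\by)$. Also $-\E\log q_\bA(\by')=\E h(q_\bA)$, because $(\bx',\bz')$ is independent of $\bA$. Both are finite, since the densities and their second moments are uniformly bounded. Jensen's inequality turns \eqref{moment} into
\[
h(\by)-\E h(q_\bA)\le \frac m\alpha\log\frac1{1-\alpha}.
\]
Let $\alpha\to0$.
\end{proof}

When $\sigma=1$ we have $\cI=h(\by\mid\omega)-mh_0$ and $I(\bB)=h(q_\bB)-mh_0$. Averaging Proposition~\ref{prp:nat} over the seed proves the first bound in \eqref{main}.

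\subsection{Weak measurements}

In this subsection $\sigma=1$. Let $p_i$ be the conditional density of $y_i$ given the past $(\omega,y_1,\dots,y_{i-1})$, and let
\[
J_i=h(p_i)-h_0\ \ge 0 .
\]
This random variable is the information that the $i$th measurement yields under the current posterior, and $\cI=\sum_i\E J_i$. For a fixed matrix $\bB$, put
\[
M(\bB)=\E\bigl\|\bB\bx-\E[\bB\bx\mid\bB\bx+\bz]\bigr\|_2^2 .
\]
Finally, let $\psi(t)=t-1+e^{-t}$. This function is convex and nonnegative, with $\psi(0)=0$ and $\psi(1)=1/e$. Therefore $\psi(t)\ge t/e$ for $t\ge1$.

\begin{lem}\label{lem:refined}
Consider a strategy with $\ell$ rows, not necessarily bounded, such that $\E\|\ba_i\|_2^2$ and $\E\ip{\ba_i}{\bx}^2$ are finite for all $i$. Then
\begin{equation}\label{refined}
\sum_{i=1}^{\ell}\E\psi(J_i)\le\E\bigl[I(\bA)+M(\bA)\bigr].
\end{equation}
\end{lem}

\begin{proof}
Let $G_i$ be the increasing map that sends the density $p_i$ to the standard Gaussian density, and put $g_i=G_i(y_i)$. Each $g_i$ is standard Gaussian given the past, and $\bg=(g_1,\dots,g_\ell)$ is a function of $(\omega,\by)$. Let $\bx'$ be an independent copy of $\bx$.

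The function $U_\bB=-\log q_\bB$ is smooth and convex. Its gradient at $\bv$ is the posterior mean of $\bv-\bB\bx$. By Lemma~\ref{lem:frozen}, $\nabla U_\bA(\by)=\E[\bz\mid\omega,\by]$, where the gradient is taken with the matrix held fixed. Convexity gives
\begin{equation}\label{tangent}
U_\bA(\by)\le U_\bA(\bA\bx'+\bg)+\bigl\langle \by-\bg-\bA\bx',\ \E[\bz\mid\omega,\by]\bigr\rangle .
\end{equation}
The left side has expectation $h(\by\mid\omega)=\ell h_0+\sum_i\E J_i$. We bound the two terms on the right.

\emph{The inner product.} The part involving $\bx'$ has mean zero. The rest has expectation $\sum_i\E[(y_i-g_i)z_i]$. The noise $z_i$ is independent of $\bx$ and the past, so Gaussian integration by parts gives
\[
\E[(y_i-g_i)z_i]=1-\E G_i'(y_i).
\]
Since $G_i'=p_i/(\varphi\circ G_i)$, the conditional mean of $\log G_i'(y_i)$ given the past is $-J_i$. By Jensen's inequality, $\E G_i'(y_i)\ge\E e^{-J_i}$. So the inner product has expectation at most $\sum_i\E(1-e^{-J_i})$.

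\emph{The first term.} Let $\pi$ be the prior. For every probability measure $\nu$, the Gibbs variational inequality reads
\[
U_\bA(\bv)\le K(\nu,\pi)+\frac\ell2\log2\pi+\frac12\int\|\bv-\bA\bx''\|_2^2\,d\nu(\bx'').
\]
Take $\bv=\bA\bx'+\bg$. Let $\nu$ be the posterior for the fixed design $\bA$ and the outcome $\bA\bx'+\bz'$, where $\bz'$ is fresh noise. Condition on $(\bA,\bg)$. Then $K(\nu,\pi)$ has mean $I(\bA)$. Moreover, $\bx'$ and $\bx''\sim\nu$ are conditionally independent draws from the same posterior. Hence $\bx'-\bx''$ has mean zero, and $\|\bA(\bx'-\bx'')\|_2^2$ has mean $2M(\bA)$. As $\E\|\bg\|_2^2=\ell$, we obtain
\[
\E U_\bA(\bA\bx'+\bg)\le\ell h_0+\E[I(\bA)+M(\bA)].
\]
Substituting these bounds into \eqref{tangent} proves \eqref{refined}.
\end{proof}

For small $t$ we have $\psi(t)\approx t^2/2$, so the lemma by itself says little about weak measurements. The next proof removes this defect. We allow some fixed side measurements, which will be needed for Theorem~\ref{thm:mse}. Let $\bB$ be a fixed matrix with $k\ge0$ rows, and let $\bw=\bB\bx+\bz^\circ$ with fresh standard noise $\bz^\circ$. For a fixed matrix $\bD$, write $I(\bD\mid\bB)=I(\bx;\bD\bx+\bz\mid\bw)$.

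\begin{prp}\label{prp:mult}
Every strategy with bounded rows satisfies
\[
I(\bx;\by\mid\omega,\bw)\le52\,k+160\,\E I(\bA\mid\bB).
\]
\end{prp}

Taking $k=0$ gives the second bound in \eqref{main} and completes the proof of Theorem~\ref{thm:info}.

\begin{proof}
We construct an extended experiment. It first observes $\bw$. Then, for $i=1,\dots,m$, it proceeds as follows.
\begin{enumerate}
\item Compute $\ba_i$ from $(\omega,y_1,\dots,y_{i-1})$ as the original strategy does.
\item Let $V_i$ be the variance of $\ip{\ba_i}{\bx}$ given everything observed so far, and let $\rho_i=\min(1,V_i/17)$.
\item Toss a fresh coin. With probability $\rho_i$ set $\bb_i=\ba_i/\sqrt{\rho_i}$, and otherwise set $\bb_i=0$. Measure along $\bb_i$ with fresh noise.
\item Measure along $\ba_i$ to obtain $y_i$.
\end{enumerate}
The law of $(\bx,\bw,\omega,\by)$ is unchanged. Let $\widetilde\bA$ be the matrix with rows $\bb_1,\ba_1,\dots,\bb_m,\ba_m$. Second moments involving $\bb_i$ are at most those involving $\ba_i$, so Lemma~\ref{lem:refined} applies to the extended experiment.

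Under the posterior at step 2, let $J_i^0$ be the information in a measurement along $\ba_i$, and $J_i^*$ that in a measurement along $\ba_i/\sqrt{\rho_i}$. If $\rho_i=0$, then $\ba_i=0$ and we set $J_i^*=0$. Put
\[
S=\sum_{i=1}^m\E[\rho_iJ_i^*].
\]

\emph{The information is at most a multiple of $S$.} Suppose $\rho_i>0$. The posterior is log-concave, so the amplified measurement has a log-concave predictive law, with variance $1+V_i/\rho_i\ge18>2\pi e$. By (F2), $J_i^*\ge1$. If $V_i\ge17$, then $\rho_i=1$ and $J_i^0=J_i^*$. Otherwise $J_i^0\le V_i/2=\frac{17}2\rho_i$. In both cases $J_i^0\le\frac{17}2\rho_iJ_i^*$.

Conditioning reduces entropy, so steps 3 and 4 together yield at most $\rho_iJ_i^*+J_i^0$ on average. The chain rule gives
\begin{equation}\label{upperS}
I(\bx;\by\mid\omega,\bw)\le\tfrac{19}2\,S .
\end{equation}

\emph{The replay gains little from amplification.} Let $\bB_i$ consist of $\bB$ and the rows $\ba_1,\dots,\ba_{i-1}$. Apply the chain rule to the fixed design $\widetilde\bA$, and drop the rows $\bb_j$ from the conditioning, which can only increase each term. This gives
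\[
I(\widetilde\bA\mid\bB)\le\sum_i\bigl[I(\bb_i\mid\bB_i)+I(\ba_i\mid\bB_i)\bigr].
\]
Averaged over the $i$th coin, $I(\bb_i\mid\bB_i)$ equals $\rho_i\,I(\ba_i/\sqrt{\rho_i}\mid\bB_i)$. By the concavity in (F3), this is at most $I(\ba_i\mid\bB_i)$. Since $\sum_iI(\ba_i\mid\bB_i)=I(\bA\mid\bB)$,
\begin{equation}\label{replay}
\E I(\widetilde\bA\mid\bB)\le2\,\E I(\bA\mid\bB).
\end{equation}

\emph{A bound on $S$.} Apply Lemma~\ref{lem:refined} to the rows of $\bB$ followed by those of $\widetilde\bA$. On the left of \eqref{refined}, the first $k$ rows contribute at least $I(\bB)-k$, because $\psi(t)\ge t-1$. The rows $\bb_i$ contribute at least $S/e$, and the remaining terms are nonnegative.

On the right, the information of the stacked design is $I(\bB)+I(\widetilde\bA\mid\bB)$. Its $M$-term is at most $k+2I(\widetilde\bA\mid\bB)$. To see this, estimate $\bB\bx$ by $\bw$, and use (F3) for $\widetilde\bA\bx$. The term $I(\bB)$ cancels, and \eqref{replay} gives
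\[
S/e\le2k+3\,\E I(\widetilde\bA\mid\bB)\le2k+6\,\E I(\bA\mid\bB).
\]
Combine this with \eqref{upperS}, noting that $19e<52$ and $57e<160$.
\end{proof}

\subsection{The value of a fixed design}

We will use the following form of summation by parts three times. Suppose $\tau_1\ge\dots\ge\tau_r\ge0$ and $d_j\ge0$, and that $\sum_{j\le N}d_j\ge cN$ whenever $N_0\le N\le r$, where $1\le N_0\le r$. With $\tau_{r+1}=0$,
\begin{equation}\label{abel}
\sum_{j}\tau_jd_j=\sum_N(\tau_N-\tau_{N+1})\sum_{j\le N}d_j\ \ge\ c\Bigl(N_0\tau_{N_0}+\sum_{j>N_0}\tau_j\Bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ensemble}]
Normalize so that $\sigma=1$. The Gaussian law maximizes entropy for a given covariance, so $I(\bB)\le\frac12\log\det(\bI+\bB\Sigma\bB^T)$. The upper bound now follows from Theorem~\ref{thm:info}.

For the lower bound, rotate the observations so that $\bB\Sigma\bB^T$ is diagonal, with nonzero entries $\kappa_1\ge\dots\ge\kappa_r$. The informative observations are then $y_j=\sqrt{\kappa_j}\,\xi_j+z_j$, where $\bxi$ is log-concave with identity covariance. Put
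\[
d_j=\exp\bigl(2h(\xi_j\mid\xi_1,\dots,\xi_{j-1})-2h_0\bigr)\in(0,1].
\]
Apply the entropy power inequality conditionally on $\xi_1,\dots,\xi_{j-1}$, and use the convexity of $t\mapsto\log(1+\kappa e^{2t})$. This gives
\[
h(y_j\mid y_1,\dots,y_{j-1})-h_0\ge h(y_j\mid\xi_1,\dots,\xi_{j-1})-h_0\ge\tfrac12\log(1+\kappa_jd_j)\ge\tfrac12 d_j\log(1+\kappa_j).
\]
By (F4), $h(\xi_1,\dots,\xi_N)\ge-N\log L$ for every $N\le r$. So the geometric mean of $d_1,\dots,d_N$ is at least $1/(2\pi eL^2)$, and the same holds for their arithmetic mean. Sum over $j$ and apply \eqref{abel} with $N_0=1$ and $\tau_j=\log(1+\kappa_j)$. We obtain $I(\bB)\ge\log\det(\bI+\bB\Sigma\bB^T)/(4\pi eL^2)$.
\end{proof}

\subsection{Estimation in mean-squared error}

We return to the normalization of \eqref{model}. Choose coordinates in which $\Sigma$ is diagonal, and let $D_j=\E(\widehat x_j-x_j)^2$. There are two obstructions to accurate estimation: the number of measurements, and the noise.

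\begin{lem}\label{lem:count}
Let $\sigma\ge0$ and $(1+\varepsilon)m\le N\le n$. Then $\sum_{j\le N}D_j/\lambda_j\ge c'_\varepsilon N$, where $c'_\varepsilon>0$ depends only on $\varepsilon$.
\end{lem}

\begin{proof}
A noisy strategy can be simulated by a noiseless one whose seed contains the noise. So we may assume that $\sigma=0$ and, after fixing the seed, that the strategy is deterministic. Pass to $\bxi=\Sigma^{-1/2}\bx$ and orthonormalize the rows as they are chosen, replacing a redundant row by any new orthogonal unit vector. No information is lost. We now have $\by=\bA\bxi$ with $\bA\bA^T=\bI$. For every fixed such matrix the outcome has identity covariance, so Proposition~\ref{prp:nat} gives
\[
h(\by)\le m(h_0+1).
\]

Let $\bP$ select the first $N$ coordinates. Put $\bu=\bP\bxi+\eta\bg$, where $\eta\in(0,1]$ and $\bg$ is independent standard Gaussian. By Lemma~\ref{lem:frozen}, the joint density of $(\by,\bu)$ at a point with $\by=\bv$ equals the joint density for the fixed design $\bB=\bA(\bv)$ at that point. The latter density is log-concave on $\R^{m+N}$, and its covariance has determinant
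\[
\det\bigl((1+\eta^2)\bI-\bP\bB^T\bB\bP^T\bigr)\ge\eta^{2m},
\]
because the subtracted matrix has rank at most $m$ and norm at most $1$. By (F4), $h(\by,\bu)\ge m\log\eta-(m+N)\log L$. Therefore
\[
h(\bu\mid\by)\ge\frac{N}{1+\varepsilon}\log\eta-2N\log L-N(h_0+1).
\]
On the other hand, $h(\bu\mid\by)\le\frac N2\log\bigl(2\pi e(\delta+\eta^2)\bigr)$, where $\delta=N^{-1}\sum_{j\le N}D_j/\lambda_j$. Hence
\[
\delta+\eta^2\ge c_1\eta^{2/(1+\varepsilon)}
\]
for a universal constant $c_1\in(0,1)$. Choose $\eta^2=(c_1/2)^{(1+\varepsilon)/\varepsilon}$. The right side is then $2\eta^2$, so $\delta\ge\eta^2$.
\end{proof}

\begin{lem}\label{lem:noise}
Let $\sigma>0$, and let $k$ be the number of indices $j$ with $\lambda_j\ge j\sigma^2/m$. Then
\[
\sum_jD_j\ge c_2\Bigl(\frac{k^2\sigma^2}m+\sum_{j>k}\lambda_j\Bigr)
\]
for a universal constant $c_2>0$.
\end{lem}

\begin{proof}
Put $t=(k+1)\sigma^2/m$ and $\tau_j=\min(\lambda_j,t)$. The indices counted by $k$ form an initial segment. Thus $\tau_j=\lambda_j$ for $j>k$, and $\tau_k\ge k\sigma^2/m$ if $k\ge1$.

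Introduce the side measurements $w_j=x_j/\sqrt t+z_j^\circ$ for $j\le k$, and let $\bB$ be their matrix. Then
\[
I(\bB)\le\tfrac12\sum_{j\le k}\log(1+\lambda_j/t).
\]
The best linear estimator of $\bx$ from $\bw$ has error covariance $(\Sigma^{-1}+\bB^T\bB)^{-1}\preceq t\bI$. Hence $\E\operatorname{Cov}(\bx\mid\bw)\preceq t\bI$. Given $\bw$, any fixed row of norm at most $1$ therefore yields at most $t/(2\sigma^2)$ nats, and $m$ fixed rows yield at most $(k+1)/2$. By Proposition~\ref{prp:mult}, for $\max(k,1)\le N\le n$,
\[
I(\bx;\by\mid\omega,\bw)\le52k+80(k+1)\le212N.
\]
By (F4), $h(x_1,\dots,x_N)\ge\frac12\sum_{j\le N}\log\lambda_j-N\log L$. Subtract the two informations and use $\lambda_j/(1+\lambda_j/t)\ge\tau_j/2$. This gives
\[
\tfrac12\sum_{j\le N}\log(2\pi eD_j)\ge h(x_1,\dots,x_N\mid\omega,\by,\bw)\ge\tfrac12\sum_{j\le N}\log(\tau_j/2)-N(\log L+212).
\]
So the geometric mean, and hence the arithmetic mean, of $D_j/\tau_j$ over $j\le N$ is at least a universal constant. Apply \eqref{abel} with $N_0=\max(k,1)$.
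\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mse}]
Let $m'=\lceil(1+\varepsilon)m\rceil$, and define $k$ as in Lemma~\ref{lem:noise}, so that $k=n$ if $\sigma=0$.

Suppose $k\le m'$. If $\sigma=0$, then $R(m')=0$ and there is nothing to prove. If $\sigma>0$, then $N=k$ is admissible in the definition of $R(m')$, and Lemma~\ref{lem:noise} gives \eqref{mse}.

Suppose $k>m'$. Then $\lambda_{m'}\ge m'\sigma^2/m\ge\sigma^2$. Lemma~\ref{lem:count} and \eqref{abel} with $N_0=m'$ give
\[
\sum_jD_j\ge c'_\varepsilon\Bigl(m'\lambda_{m'}+\sum_{j>m'}\lambda_j\Bigr)\ge c'_\varepsilon\Bigl(m'\sigma^2+\sum_{j>m'}\lambda_j\Bigr)\ge c'_\varepsilon R(m').\qedhere
\]
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Convex signal models}

Every integrable density proportional to $\exp(-\|\bD\bx\|_1)$ is log-concave. This remains true for any other norm, and after adding convex constraints such as positivity.

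If $\Sigma=s^2\bI$, as for independent Laplace coordinates, then $R(2m)\ge ns^2/2$ for $m\le n/4$. With that many measurements a fixed fraction of the signal energy is missed, even by a noiseless adaptive strategy.

If $\lambda_j\asymp j^{-2\beta-1}$ with $\beta>0$, as for Besov priors, then for $\sigma^2\le m\le n/4$ the optimal adaptive MSE is of order
\[
\max\bigl\{(\sigma^2/m)^{\beta/(\beta+1)},\ m^{-2\beta}\bigr\}.
\]
The coefficients may be dependent.

If the prior is invariant under translations of a periodic grid, as a total variation prior with a penalty on the mean is, then sines and cosines diagonalize $\Sigma$. Repeated sampling of the strongest Fourier modes attains $R(m)$ within a factor of two. It is therefore optimal, in the sense of Theorem~\ref{thm:mse}, among all adaptive strategies, including those that are free to use arbitrary sensing vectors.

\subsection{What cannot be removed}

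\emph{The term $m$.} Let $(s,u,v)$ be uniform on the tetrahedron $\{|u|\le s,\ |v|\le1-s\}$, and let $\sigma=0$. Measure $s$, and then measure $u$ if $s>1/2$ and $v$ otherwise. The variable $s$ has density $6s(1-s)$, and
\[
h(\by)-\E h(q_\bA)=\E\log\frac{\max(s,1-s)}{s}=\log2-\frac14 .
\]
Independent copies show that the best coefficient of $m$ in Proposition~\ref{prp:nat} lies between $0.22$ and $1$.

\emph{The extra measurements.} Let $\bx$ be uniform on $[-1,1]^n$ and $\sigma=0$. Use $n-1$ measurements spanning the orthogonal complement of $(1,\dots,1)$. They confine $\bx$ to a chord of length $\sqrt n\,(2-\max_jx_j+\min_jx_j)$, whose mean square is $O(1/n)$. Since $R(n-1)=1/3$, Theorem~\ref{thm:mse} fails for $\varepsilon=0$.

\emph{Log-concavity.} Let $\bx$ have one nonzero entry, equal to $\mu$, at a uniformly random position. Every fixed design has $I(\bB)\le m\mu^2/(2n\sigma^2)$. For $m\ge C\log n$ and $\mu^2=Cn\sigma^2/m$, with $C$ a large constant, adaptive bisection finds the position with constant probability \cite{MN}. Thus $\cI$ is of order $\log n$, while $I(\bB)$ stays bounded.

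\subsection{Mixtures}

Suppose that $\bx$ is log-concave, possibly on a subspace, conditionally on a label. The label might be the support in a spike-and-slab model. Revealing the label can only help. By Theorem~\ref{thm:mse}, the MSE of every strategy is therefore at least $c_\varepsilon$ times the average of $R(\lceil(1+\varepsilon)m\rceil)$, computed with the conditional covariances. A sensor that is told the label attains this average with a fixed design. Up to constants, learning the label is the only use that adaptivity can have in such a model.

\section{Discussion}\label{sec:discussion}

For log-concave priors, the limits of adaptive sensing are determined up to constants by the covariance matrix, at every noise level and for every number of measurements. Sequential design under such a prior can bring a constant-factor improvement, which may matter in practice. It cannot change a rate. If a much larger improvement is observed on real signals, those signals are not well described by a log-concave law.

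Three questions remain. First, our constants are far from optimal, especially the one in Theorem~\ref{thm:mse}, and we do not know the best constants in \eqref{main}. Second, Theorem~\ref{thm:info} allows arbitrary constraints on the sensing vectors, while Theorem~\ref{thm:mse} is sharp only when the principal directions can be measured. We have not determined the optimal MSE under general constraints. Third, when few measurements are taken, the MSE is close to the total variance, and it is more informative to ask how much variance is explained. For $\Sigma=\bI$, is $\E\|\E[\bx\mid\by]-\E\bx\|_2^2$ at most a constant times $m$ for every adaptive strategy? Our argument bounds information and does not answer this question.

\end{document}
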